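\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ue}{\mathfrak{ue}\,}
\newcommand{\dm}[1]{\langle{#1}\rangle}
\newcommand{\pos}{\mathsf{pos}}

\title{No syntactic Goldblatt-Thomason theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the set of modally definable first-order sentences about one binary relation is many-one equivalent to the set of valid sentences of full second-order logic. In particular it is not recursively enumerable, and the Goldblatt-Thomason theorem has no effective syntactic counterpart.
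\emph{MSC2020:} 03B45, 03B16, 03C40, 03C20, 03D35.
\end{abstract}
\tableofcontents

\section{Introduction}
This paper belongs to the part of correspondence theory that asks which first-order properties of frames can be expressed by modal axioms. The semantic answer is the Goldblatt-Thomason theorem \cite{GT}: an elementary class of Kripke frames is modally definable exactly when it is closed under generated subframes, p-morphic images and disjoint unions, and reflects ultrafilter extensions. Conradie, Palmigiano and Tzimoulis \cite{CPT} extended the theorem to the polarity-based semantics of logics of lattice expansions, and Goldblatt \cite{Go19} gave another version in that setting.

Model-theoretic characterizations of this kind usually come with a syntactic counterpart. For instance, a sentence is preserved under substructures exactly when it is equivalent to a universal one. Van Benthem \cite{vB83,vB84} described syntactically the sentences preserved by the first three constructions above, and raised the problem of describing the modally definable ones. Any description of the form ``logically equivalent to a sentence of such-and-such recognizable shape'' would make these sentences recursively enumerable. So the problem leads to a precise question:
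\begin{center}
\emph{Is the set of modally definable first-order sentences recursively enumerable?}
\end{center}

There are positive results for fragments. Kracht \cite{Kr} described the correspondents of Sahlqvist formulas, and Kikot \cite{Ki} determined which members of a family of $\forall\exists$-sentences are modally definable. On the negative side, Chagrova \cite{Ch} and Chagrov and Chagrova \cite{CC} proved that first-order definability, modal definability and correspondence are undecidable; see also Balbiani and Tinchev \cite{BT}. Undecidability does not answer the question, since being equivalent to a universal sentence is undecidable too. The closest earlier result is due to ten Cate \cite{tC}, who proved that preservation of first-order sentences under ultrafilter extensions is $\Pi^1_1$-hard. This concerns one of the four clauses of the Goldblatt-Thomason theorem, and hardness of one clause does not pass to their conjunction. Related questions on finite frames are studied in \cite{vBtCY}. To our knowledge, the question above has remained open.

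We answer it negatively and determine the exact complexity. \emph{Modal definability of first-order sentences is many-one equivalent to validity in full second-order logic} (Theorem \ref{th:complexity}). This holds for definability by one formula and by a set of formulas. The same reduction gives the exact complexity of the other two problems of \cite{CC}, and raises ten Cate's bound to second-order validity.

The starting point is the idea on which \cite{CPT} is built, the \emph{enlargement property}: a saturated ultrapower of a frame maps onto its filter-ideal extension, by sending each point to the family of standard sets that contain it. For Kripke frames this goes back to Fine \cite{Fi} and van Benthem \cite{vB83}. In \cite{CPT} the map is used to prove that classes are definable. We use it in the opposite direction. If certain sets can be chosen homogeneous for any finite colouring of a frame, then by saturation they can be chosen homogeneous for all colourings at once, and the map collapses them to singletons. A sentence asserting that such singletons exist may thus fail in a frame and hold in its ultrafilter extension.

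The difficulty is to make this happen \emph{only} when a given second-order sentence is refutable. Our sentence must be preserved by p-morphic images, so it cannot exclude degenerate or nonstandard copies of the intended structure. We arrange instead that in every unintended copy one particular colouring, taken from a well-ordering, already forces the singletons to exist.

Three further ingredients come from earlier work. Second-order logic enters through Thomason's theorem on frame consequence \cite{Th}. Approximating a first-order condition by its finite colourings is the method of Hughes \cite{Hu}, Hodkinson \cite{Ho} and Goldblatt and Hodkinson \cite{GH}. Colouring pairs by comparison with a well-ordering is due to Sierpi\'nski \cite{Si}.

\paragraph{Structure of the paper.} Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:cover} defines cover frames, together with the sentence and the modal formula used in the reduction. Section \ref{sec:collapse} establishes the collapse and enlargement properties of these frames. Section \ref{sec:main} proves the main theorem, Section \ref{sec:app} draws consequences, and Section \ref{sec:concl} lists some remaining questions.

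\section{Preliminaries}\label{sec:prelim}
We work in ZFC, and refer to \cite{BRV} for basic modal logic.

\subsection{Frames and definability}
A \emph{signature} is a finite set of binary and unary relation symbols, and a \emph{frame} is a structure for a signature. In the modal language, each binary symbol $S$ gives modalities $\dm{S}$ and $[S]$, and each unary symbol is a propositional constant. We write $S(w)$ for the set of $S$-successors of $w$. If $S$ is a total function, we write $Sw$ for its value at $w$ and $S[Z]$ for the image of a set $Z$. A \emph{Kripke frame} has one binary relation and nothing else; its modalities are $\Diamond$ and $\Box$.

For a modal formula $\theta$, $\F\models\theta$ means that $\theta$ is valid in $\F$. A first-order sentence $\alpha$ (with equality) and a modal formula $\theta$ \emph{correspond} if they hold in the same frames. The sentence $\alpha$ is \emph{modally definable} if its models are exactly the frames validating some set of modal formulas, and \emph{finitely modally definable} if one formula suffices. For formulas $\varphi,\psi$ of the basic modal language, $\varphi\models\psi$ means that every Kripke frame validating $\varphi$ validates $\psi$.

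\subsection{Ultrafilter extensions and ultrapowers}
The ultrafilter extension of $\G$ is denoted $\ue\G$. Every modal formula valid in $\ue\G$ is valid in $\G$. Hence a modally definable sentence $\alpha$ \emph{reflects ultrafilter extensions}: $\ue\G\models\alpha$ implies $\G\models\alpha$.

We need the Kripke frame form of the enlargement property.

\begin{lemma}[cf.\ \cite{CK} Section 6.1, \cite{BRV} Theorem 3.17]\label{lem:enl}
Let $\G$ be a Kripke frame of infinite size $\kappa$, expanded with a predicate for each subset $Y$ of its domain. Then $\G$ has a $(2^\kappa)^+$-saturated ultrapower $\G^*$. If $Y^*$ denotes the interpretation of $Y$ in $\G^*$, then
\[\eta(x):=\{Y\mid x\in Y^*\}\]
defines a surjective p-morphism $\eta:\G^*\to\ue\G$.
\end{lemma}

\subsection{Second-order validity}
Let $\mathsf{Val}^2$ be the set of sentences of second-order logic that are valid under the full semantics.

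\begin{thm}[Thomason \cite{Th}]\label{th:thomason}
From a second-order sentence $\sigma$ one can compute basic modal formulas $\varphi,\psi$ such that $\sigma\in\mathsf{Val}^2$ if and only if $\varphi\models\psi$.
\end{thm}

Thomason reduces the monadic second-order logic of one binary relation; full second-order validity reduces to the latter by the usual coding.

\begin{thm}[cf.\ V\"a\"an\"anen \cite{Va}]\label{th:pi2}
Every set of natural numbers defined by a $\Pi_2$ formula of set theory is many-one reducible to $\mathsf{Val}^2$.
\end{thm}

\subsection{Reduction to one relation}\label{ssec:sim}
The following is a simple form of Thomason's simulation of several modalities by one (cf.\ \cite{KW}). Fix a signature $\tau$ with symbols $S_1,\dots,S_N$. Define variable-free formulas by
\[\zeta_0:=\Box\bot,\qquad \zeta_{k+1}:=\Diamond\zeta_k\wedge\Box\zeta_k,\qquad \gamma_k:=\Diamond\zeta_k\wedge\neg\zeta_{k+1}.\]
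For a Kripke frame $\G$, let $\G^\flat$ be the following $\tau$-frame. Its points are those of $\G$ at which $\gamma_0$ is true. If $S_k$ is binary, then $uS_kv$ holds if some point satisfying $\gamma_k$ is a successor of $u$ and a predecessor of $v$. If $S_k$ is unary, then it holds of $u$ if $\Diamond\gamma_k$ is true at $u$. The frame $\G^\flat$ may be empty; the empty frame validates every modal formula and satisfies every sentence of the form $\forall x\,\chi$.

\begin{lemma}\label{lem:sim}
\begin{enumerate}
\item From a first-order sentence or a modal formula $\chi$ of signature $\tau$ one can compute a sentence, respectively a basic modal formula, $\chi^\sharp$ such that $\G\models\chi^\sharp$ iff $\G^\flat\models\chi$, for all $\G$.
\item The operation $(\cdot)^\flat$ preserves generated subframes and disjoint unions and commutes with ultrapowers. A surjective p-morphism $\G_1\to\G_2$ restricts to a surjective p-morphism $\G_1^\flat\to\G_2^\flat$.
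\item Every $\tau$-frame is of the form $\G^\flat$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The definition of $\G^\flat$ is a first-order interpretation, which gives the claim for sentences. In a modal formula, recursively replace $\dm{S_k}\chi$ by $\Diamond(\gamma_k\wedge\Diamond(\gamma_0\wedge\chi))$ and each constant $S_k$ by $\Diamond\gamma_k$, and prefix the result with $\gamma_0\to$.

2. The truth of variable-free formulas is invariant under p-morphisms, generated subframes and disjoint unions. The back condition for a binary $S_k$ follows by using the back condition of the given p-morphism twice. For ultrapowers use \L o\'s's theorem.

3. Let $\F$ have domain $W$. Add new points $z_0,\dots,z_N$, a point $(k,u,v)$ whenever $S_k$ is binary and $uS_kv$, and a point $(k,u,u)$ whenever $S_k$ is unary and holds of $u$. Let $\G$ have the arrows
\[z_{k+1}\to z_k,\qquad w\to w\ \text{ and }\ w\to z_0\ \ (w\in W),\qquad u\to(k,u,v)\to v,\qquad (k,u,v)\to z_k.\]
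An infinite path starts at every point other than the $z_k$, so $\zeta_k$ is true only at $z_k$. Hence $\gamma_0$ is true exactly on $W$, and for $k\geq1$, $\gamma_k$ is true exactly at the points $(k,u,v)$. Thus $\G^\flat=\F$.
\end{proof}

\section{Cover frames}\label{sec:cover}
In this section and the next, $\varphi$ and $\psi$ are fixed basic modal formulas. We read their modalities as $\dm{R}$ and $[R]$.

Let $J$ be the finite set of truth assignments to the variables of $\varphi$, and take a new variable $r_j$ for each $j\in J$. Put $\varphi$ in negation normal form and replace each literal by the disjunction of those $r_j$ for which $j$ makes the literal true. The resulting formula $\varphi^+$ is positive. A valuation for $\varphi$ on a set amounts to a map $f$ from that set to $J$, and
\begin{equation}\label{eq:plus}
\text{$\varphi$ under $f$ has the same truth set as $\varphi^+$ under $r_j\mapsto f^{-1}(j)$.}
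\end{equation}

\subsection{The axioms}
The signature consists of:
\begin{itemize}
\item binary symbols $U,R,E,T,\prec,\succ,t^{-1}$ and $A_j$ ($j\in J$);
\item binary symbols $s,t,b,d,h,i$ and $n_j$ ($j\in J$), which will denote functions;
\item unary symbols $X,C,P,Q$, and $K_v$ for each variable $v$ of $\psi$.
\end{itemize}
A point $w$ is \emph{positive} if $u\prec w$ for some $u$. Once $\succ$ is the converse of $\prec$, this is expressed by $\pos:=\dm{\succ}\top$.

In the intended frames, built in Subsection \ref{ssec:full}, $X$ carries a frame for $\varphi$ and $E$ is membership. An element of $P$ is a finite family of ``cells'' that covers $X$, and the elements of $C$ are cells consisting of pairs, with projections $s$ and $t$. The relation $T$ links a cell to the paths through it. The elements of $Q$ are the positions of a procedure that gives a truth assignment to one cell after another and then checks $\varphi$.

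\begin{definition}\label{def:cover}
A \emph{cover frame} is a frame satisfying the following conditions.
\begin{itemize}
\item[c0.] $U$ is an equivalence relation containing all the other binary relations; $\succ$ and $t^{-1}$ are the converses of $\prec$ and $t$; $s,t,b,d,h,i$ and the $n_j$ are total functions; $R(x)\subseteq X$ for $x\in X$.
\item[c1.] Every $U$-class contains a point of $X$ at which $\psi$ is false under $v\mapsto K_v$.
\item[c2.] If $u\prec v\prec w$, then $u\prec dw$.
\item[c3.] If $p\in P$, then $dp\in P$ and $E(dp)\subseteq d[E(p)]$. If $p$ is also positive, then $E(p)\subseteq C$.
\item[c4.] If $c\in C$, then $t[E(c)]\subseteq E(dc)$.
\item[c5.] If $c\in C$ and $a,a'\in E(dc)$, then there are $x,x'\in E(c)$ with $sx=a$, $sx'=a'$ and $tx=tx'$.
\item[c6.] If $c\in C$ and $u\in U(c)$, then $u\prec z$ for some $z\in T(c)$.
\item[c7.] If $z\in T(c)$ is positive, then $dz\in T(c)$, and some $x\in E(c)$ has $sx=tdz$ and $tx=tz$.
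\item[c8.] If $p\in P$, then $ip\in Q$, $E(ip)\subseteq E(p)$, and $A_j(ip)=\varnothing$ for all $j$.
\item[c9.] If $q\in Q$ is positive, then $hq\in E(q)$, and for all $j$ and all $k\neq j$,
\begin{gather*}
n_jq\in Q,\qquad n_jq\prec q,\qquad E(n_jq)\subseteq E(q),\\
A_k(n_jq)\subseteq A_k(q),\qquad A_j(n_jq)\subseteq A_j(q)\cup b[E(hq)].
\end{gather*}
\item[c10.] If $q\in Q$ is not positive, then $\varphi^+$ is true throughout $X\cap U(q)$ under $r_j\mapsto A_j(q)$.
\end{itemize}
A cover frame is \emph{connected} if $U$ is the universal relation. Its \emph{base} is then the Kripke frame $(X,R\cap X^2)$, which refutes $\psi$ by c1.
\end{definition}

\begin{lemma}\label{lem:axioms}
From $\varphi$ and $\psi$ one can compute a first-order sentence $\alpha_0$ and a modal formula $\theta_0$ each of which defines the class of cover frames.
\end{lemma}
\begin{proof}
All the conditions are first-order; for c1 and c10 use the standard translation. We write each of them in the form $\forall x\,\chi$.

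Condition c0 is defined by the usual Sahlqvist axioms, so assume it. Apart from c5, c10 and the second half of c7, each remaining condition is a conjunction of variable-free modal statements and of inclusions of the following kind: at every point satisfying a variable-free formula $\gamma$, whatever is reachable along $\pi$ is reachable along one of $\pi_1,\dots,\pi_m$. Here $\pi$ and the $\pi_l$ are compositions of relations and variable-free tests. Such an inclusion is defined by
\[\gamma\wedge\dm{\pi}r\to\dm{\pi_1}r\vee\dots\vee\dm{\pi_m}r.\]
For example, c2 is defined by $\dm{\succ}\dm{\succ}r\to\dm{d}\dm{\succ}r$, and c6 by $C\wedge\dm{U}r\to\dm{T}\dm{\succ}r$.

Condition c5, the second half of c7, and c10 are defined respectively by
\begin{gather*}
C\wedge[E]r\wedge\dm{d}(\dm{E}r'\wedge\dm{E}r'')\to\dm{E}\big(\dm{s}r'\wedge\dm{t}\dm{t^{-1}}(r\wedge\dm{s}r'')\big),\\
[E]r\to[T]\big(\pos\wedge\dm{d}\dm{t}r'\to\dm{t}\dm{t^{-1}}(r\wedge\dm{s}r')\big),\\
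Q\wedge\neg\pos\wedge\textstyle\bigwedge_j[A_j]r_j\to[U](X\to\varphi^+).
\end{gather*}
In each case the final consequent is positive, so it suffices to check the minimal valuations. These are $r=E(c)$, $r'=\{a\}$, $r''=\{a'\}$ in the first formula, $r=E(c)$, $r'=\{tdz\}$ in the second, and $r_j=A_j(q)$ in the third. They yield exactly the stated conditions.
\end{proof}

\subsection{The sentence and the formula}
Let $\beta$ be the first-order sentence
\[\forall u\,\exists p\,\big(u\prec p\ \wedge\ P(p)\ \wedge\ \forall c\in E(p)\ \forall x,y\in E(c)\ \ x=y\big).\]
Call a set \emph{homogeneous} for $Y_1,\dots,Y_n$ if, for each $k$, it is contained in $Y_k$ or disjoint from $Y_k$. Weakening ``at most one element'' to ``homogeneous'' gives the following property of a frame.
\begin{itemize}
\item[$(H_n)$] For all sets of points $Y_1,\dots,Y_n$ and every point $u$, there is $p\in P$ with $u\prec p$ such that $E(c)$ is homogeneous for $Y_1,\dots,Y_n$ for every $c\in E(p)$.
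\end{itemize}
Clearly $\beta$ implies $(H_n)$, and $(H_n)$ is defined by the modal formula
\[\beta_n:=\dm{\prec}\Big(P\wedge[E]\bigwedge_{k=1}^n\big([E]y_k\vee[E]\neg y_k\big)\Big).\]

\begin{definition}
Let $\ell$ be the number of variables of $\varphi$. We put
\[\alpha:=\alpha_0\wedge\beta\qquad\text{and}\qquad\theta:=\theta_0\wedge\beta_{\ell+2}.\]
\end{definition}

\begin{lemma}\label{lem:closure}
Every model of $\alpha$ validates $\theta$. The models of $\alpha$ are closed under generated subframes, p-morphic images and disjoint unions.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem:axioms}, which also gives the closure properties for $\alpha_0$. All quantifiers of $\beta$ after the first are restricted to successors, so $\beta$ passes to generated subframes and disjoint unions. If $g$ is a p-morphism and $p$ witnesses $\beta$ for $u$, then $gp$ witnesses $\beta$ for $gu$, because $E(gw)=g[E(w)]$ for all $w$.
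\end{proof}

\subsection{The full cover frame}\label{ssec:full}
Let $\X=(X,R)$ be an infinite Kripke frame that validates $\varphi$, and let $v\mapsto K_v$ be a valuation on $\X$ that refutes $\psi$. Put $X_0:=X$ and $X_{m+1}:=X_m\times X_m$, and regard these sets as pairwise disjoint. Let $s,t:X_{m+1}\to X_m$ be the first and second projections. Define $b:X_m\to X$ by $bx:=x$ on $X_0$ and $bx:=bsx$ on $X_{m+1}$.

\begin{definition}
A \emph{cell of level $0$} is a nonempty subset of $X_0$. A \emph{cell of level $m+1$} is a set $c\subseteq X_{m+1}$ such that
\begin{enumerate}
\item $s[c]$ is a cell of level $m$, and $t[c]\subseteq s[c]$;
\item for all $a,a'\in s[c]$ there is $e$ with $(a,e)\in c$ and $(a',e)\in c$.
\end{enumerate}
A \emph{cover of level $m$} is a finite list of cells $c$ of level $m$ such that the sets $b[c]$ cover $X$. A \emph{path} is a sequence $(a_0,\dots,a_k)$, $k\geq0$, in some $X_m$. A \emph{position} is a pair $(L,(Z_j)_{j\in J})$, where $L$ is a finite, possibly empty, list of cells and the $Z_j$ are subsets of $X$ which, together with the sets $b[c]$ for $c$ in $L$, cover $X$.
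\end{definition}

\begin{definition}
The domain of the \emph{full cover frame} $\F_\X$ is the disjoint union of the sets $X_m$ and the sets of all cells, covers, paths and positions. The \emph{rank} of a cover is its level, that of a path $(a_0,\dots,a_k)$ is $k$, and that of a position is the length of its list. All other points have rank $0$. The symbols are interpreted as follows.
\begin{enumerate}
\item $U$ is universal, and $u\prec w$ iff $u$ has smaller rank than $w$. The symbols $X$, $R$, $K_v$ are interpreted as in $\X$.
\item $C$ is the set of cells of level at least $1$, $P$ the set of covers, and $Q$ the set of positions.
\item $E$ relates a cell to its elements, and a cover or a position to the cells in its list.
\item $T$ relates a cell $c$ of level $m+1$ to the paths $(a_0,\dots,a_k)$ in $s[c]$ with $(a_l,a_{l+1})\in c$ for all $l<k$.
\item $s,t,b$ act on the sets $X_m$ as above, and $t$ sends a path to its last entry.
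\item $d$ sends a cell $c$ of level $m+1$ to $s[c]$, acts entrywise on covers of level $m+1$, and deletes the last entry of a path of positive rank.
\item $i$ sends a cover $p$ to the position with list $p$ and all $Z_j$ empty.
\item $A_j$ relates a position to the elements of its $Z_j$. If its list begins with $c$, then $h$ sends it to $c$, and $n_j$ deletes that first entry and adds $b[c]$ to $Z_j$.
\end{enumerate}
Wherever a function has not been specified, it is the identity. The relations $\succ$ and $t^{-1}$ are the converses of $\prec$ and $t$.
\end{definition}

Since $b[s[c]]=b[c]$, the function $d$ does send covers to covers.

\begin{lemma}\label{lem:full}
$\F_\X$ is a connected cover frame in which $\beta$ fails.
\end{lemma}
\begin{proof}
The positive points are those of positive rank. Conditions c0, c1, c3, c4, c5, c8 and c9 can be read off the definitions, and c2 holds because $d$ lowers rank by at most one. For $c\in C$, every element of $s[c]$ has a $c$-successor in $s[c]$. So $T(c)$ contains paths of every rank, which gives c6. For c7, if $z=(a_0,\dots,a_k)$ with $k\geq1$, take $x=(a_{k-1},a_k)$.

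For c10, let $q$ be a position of rank $0$. Its sets $Z_j$ cover $X$, so there is $f:X\to J$ with $f^{-1}(j)\subseteq Z_j$ for all $j$. As $\X$ validates $\varphi$, \eqref{eq:plus} and the positivity of $\varphi^+$ show that $\varphi^+$ is true throughout $X$ under $r_j\mapsto Z_j$.

Finally, $X$ is infinite and covers are finite, so no cover consists of singletons. Hence $\beta$ fails.
\end{proof}

\begin{lemma}\label{lem:ramsey}
$\F_\X$ satisfies $(H_n)$ for every $n$. In particular, $\F_\X\models\theta$.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be an ultrafilter on $X$, principal or not. Define ultrafilters $\mathcal D_m$ on $X_m$ by $\mathcal D_0:=\mathcal D$ and
\[Y\in\mathcal D_{m+1}\iff\{a\in X_m\mid Y_a\in\mathcal D_m\}\in\mathcal D_m,\qquad\text{where }Y_a:=\{e\mid(a,e)\in Y\}.\]
We claim that every $Y\in\mathcal D_m$ contains a cell $c$ of level $m$ with $c\in\mathcal D_m$ and $b[c]\in\mathcal D$.

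For $m=0$ take $c=Y$. Let $Y\in\mathcal D_{m+1}$. By induction, $\{a\mid Y_a\in\mathcal D_m\}$ contains a cell $c'\in\mathcal D_m$ with $b[c']\in\mathcal D$. Put $c:=Y\cap(c'\times c')$. For each $a\in c'$, the section $c_a=Y_a\cap c'$ belongs to $\mathcal D_m$. Therefore $s[c]=c'\supseteq t[c]$, any two such sections meet, and $c\in\mathcal D_{m+1}$. Also $b[c]=b[c']\in\mathcal D$. This proves the claim.

Now fix $Y_1,\dots,Y_n$ and $u$, and let $m$ exceed the rank of $u$. Each $\mathcal D_m$ contains a set homogeneous for $Y_1,\dots,Y_n$. By the claim, every ultrafilter on $X$ contains $b[c]$ for some homogeneous cell $c$ of level $m$. Hence finitely many of these sets $b[c]$ cover $X$, since otherwise their complements would extend to an ultrafilter. The corresponding cells form a cover $p$ with $u\prec p$.
\end{proof}

\section{Collapse and enlargement for cover frames}\label{sec:collapse}
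We now compare $\alpha$ with $\theta$. The first theorem below says that they can differ only on frames that contain a counterexample to $\varphi\models\psi$. The second uses such a counterexample to separate a frame from its ultrafilter extension.

\subsection{The collapse property}
Call a point $w$ \emph{ill-founded} if there is an infinite chain $w\succ u_1\succ u_2\succ\cdots$, repetitions being allowed.

\begin{thm}[Collapse property]\label{th:collapse}
If $\varphi\models\psi$, then $\alpha$ and $\theta$ correspond.
\end{thm}
\begin{proof}
One direction is in Lemma \ref{lem:closure}. For the other, let $\F\models\theta$. Then $\F$ is a cover frame, and it is the disjoint union of its $U$-classes, each of which validates $\theta$. So we may assume that $\F$ is connected. Its base refutes $\psi$, and therefore refutes $\varphi$. By Lemma \ref{lem:descent} below, $\F$ has an ill-founded point. By Lemma \ref{lem:sierpinski} below, $\F\models\beta$.
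\end{proof}

\begin{lemma}\label{lem:descent}
Let $\F$ be a connected cover frame validating $\theta$. If its base refutes $\varphi$, then $\F$ has an ill-founded point.
\end{lemma}
\begin{proof}
Take a valuation under which $\varphi$ is false at some point of $X$, and extend it arbitrarily to a map $f$ from all points of $\F$ to $J$. For each of the $\ell$ variables $v$ of $\varphi$, let $Y_v$ be the set of $x$ such that $f(bx)$ makes $v$ true. Applying $(H_{\ell+2})$ to these sets, we obtain $p\in P$ such that $f$ is constant on $b[E(c)]$ for every $c\in E(p)$.

Call $q$ \emph{good} if $q\in Q$, $E(q)\subseteq E(p)$, and $A_j(q)\subseteq f^{-1}(j)$ for all $j$. By c8, $ip$ is good.

Let $q$ be good. If $q$ were not positive, then by c10, the positivity of $\varphi^+$ and \eqref{eq:plus}, $\varphi$ would be true throughout $X$ under $f$. So $q$ is positive, and c9 gives $hq\in E(q)\subseteq E(p)$. Choose $j$ with $b[E(hq)]\subseteq f^{-1}(j)$. By c9, $n_jq$ is good and $n_jq\prec q$.

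Thus every good point lies above another good point, and $ip$ is ill-founded.
\end{proof}

\begin{lemma}\label{lem:sierpinski}
Let $\F$ be a connected cover frame validating $\theta$. If $\F$ has an ill-founded point, then $\F\models\beta$.
\end{lemma}
\begin{proof}
Fix a strict well-ordering $\lhd$ of the points of $\F$, and put
\[Y_1:=\{x\mid sx\lhd tx\},\qquad Y_2:=\{x\mid tx\lhd sx\}.\]
Let $u$ be any point. Using $(H_2)$ twice, choose $v$ and then $p\in P$ with $u\prec v\prec p$, such that $E(c)$ is homogeneous for $Y_1,Y_2$ for all $c\in E(p)$. By c2 and c3, we have $u\prec dp$ and $dp\in P$. We show that $dp$ witnesses $\beta$ for $u$. By c3, every element of $E(dp)$ is $dc$ for some $c\in E(p)\subseteq C$. Fix such a $c$. We must prove that $E(dc)$ has at most one element.

\emph{$E(c)$ is not contained in $Y_1$.} By c6, some $z\in T(c)$ lies above an ill-founded point, and so is itself ill-founded. If $w\succ u_1\succ u_2\succ\cdots$, then $dw\succ u_2\succ\cdots$ by c2. Hence all the points $d^kz$ are ill-founded, and in particular positive. Put $a_k:=td^kz$. By c7 and induction, $d^kz\in T(c)$ for all $k$, and there are $x_k\in E(c)$ with $sx_k=a_{k+1}$ and $tx_k=a_k$. If $E(c)\subseteq Y_1$, then $a_{k+1}\lhd a_k$ for all $k$, which is impossible.

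\emph{$E(c)$ is not contained in $Y_2$.} We have just seen that $E(c)$ is nonempty. If $x\in E(c)$, then $tx\in E(dc)$ by c4, so c5 gives $x'\in E(c)$ with $sx'=tx$. Hence there is a sequence $y_0,y_1,\dots$ in $E(c)$ with $sy_{k+1}=ty_k$. If $E(c)\subseteq Y_2$, then $sy_{k+1}\lhd sy_k$ for all $k$, which is again impossible.

By homogeneity, $E(c)$ is disjoint from $Y_1$ and $Y_2$. That is, $sx=tx$ for all $x\in E(c)$. Given $a,a'\in E(dc)$, take $x,x'$ as in c5. Then $a=sx=tx=tx'=sx'=a'$.
\end{proof}

\subsection{Enlarging the full cover frame}
Recall the translation $(\cdot)^\sharp$ of Subsection \ref{ssec:sim}.

\begin{thm}[Enlargement of the full cover frame]\label{th:enlarge}
If $\varphi\not\models\psi$, then there are a Kripke frame $\G$ and an ultrapower $\G^*$ of $\G$ such that
\begin{enumerate}
\item $\G\not\models\alpha^\sharp$ and $\ue\G\models\alpha^\sharp$;
\item $\G\models\theta^\sharp$ and $\G^*\not\models\theta^\sharp$.
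\end{enumerate}
\end{thm}
\begin{proof}
Let $\X$ validate $\varphi$ and refute $\psi$. Replacing $\X$ by the disjoint union of infinitely many copies, we may assume that it is infinite. By Lemma \ref{lem:sim}, choose $\G$ with $\G^\flat=\F_\X$. Lemmas \ref{lem:full} and \ref{lem:ramsey} give $\G\not\models\alpha^\sharp$ and $\G\models\theta^\sharp$.

Let $\G^*$ and $\eta$ be as in Lemma \ref{lem:enl}, and put $\F^*:=(\G^*)^\flat$. This is an ultrapower of $\F_\X$, so it is a connected cover frame in which $\beta$ fails. Since $\F^*$ is first-order definable in $\G^*$, the saturation of $\G^*$ applies to formulas about $\F^*$.

1. By Lemma \ref{lem:sim}, $\eta$ restricts to a surjective p-morphism $\F^*\to(\ue\G)^\flat$. Hence $(\ue\G)^\flat$ validates $\theta_0$, and so satisfies $\alpha_0$. To verify $\beta$, take any point $\eta(u)$ of $(\ue\G)^\flat$, with $u$ in $\F^*$. Consider the following formulas in the free variable $p$, where $Y$ ranges over all subsets of $\G$:
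\[u\prec p,\qquad P(p),\qquad\forall c\in E(p)\ \forall x,y\in E(c)\ \big(Y(x)\leftrightarrow Y(y)\big).\]
For any finitely many $Y$, Lemma \ref{lem:ramsey} says that in $\F_\X$ every $u$ has a $p$ satisfying these formulas. This is a first-order statement, so it holds in $\F^*$. By saturation, some $p$ in $\F^*$ satisfies all the formulas at once. Then $\eta$ is constant on $E(c)$ for every $c\in E(p)$. Since $E(\eta(w))=\eta[E(w)]$ for all $w$, the point $\eta(p)$ witnesses $\beta$ for $\eta(u)$. Thus $\ue\G\models\alpha^\sharp$.

2. A cover $p$ of level $m$ satisfies $d^{k+1}p\prec d^kp$ for all $k<m$. By saturation, some $p$ in $\F^*$ satisfies this for all $k$, and so is ill-founded. As $\beta$ fails in $\F^*$, Lemma \ref{lem:sierpinski} shows that $\F^*\not\models\theta$. Thus $\G^*\not\models\theta^\sharp$.
\end{proof}

\section{The complexity of modal definability}\label{sec:main}
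From here on, all frames are Kripke frames, and all sentences and formulas are in their language.

\begin{prop}\label{prop:reduction}
From a second-order sentence $\sigma$ one can compute a first-order sentence $\alpha_\sigma$ and a modal formula $\theta_\sigma$ such that the models of $\alpha_\sigma$ are closed under generated subframes, p-morphic images and disjoint unions, and the following are equivalent:
\begin{enumerate}
\item $\sigma$ is valid;
\item $\alpha_\sigma$ and $\theta_\sigma$ correspond;
\item $\alpha_\sigma$ is finitely modally definable;
\item $\alpha_\sigma$ is modally definable;
\item $\alpha_\sigma$ reflects ultrafilter extensions;
\item $\theta_\sigma$ corresponds to some first-order sentence.
\end{enumerate}
\end{prop}
\begin{proof}
Compute $\varphi,\psi$ by Theorem \ref{th:thomason}, and put $\alpha_\sigma:=\alpha^\sharp$ and $\theta_\sigma:=\theta^\sharp$. The closure properties follow from Lemmas \ref{lem:closure} and \ref{lem:sim}. Theorem \ref{th:collapse} and Lemma \ref{lem:sim} give $1\Rightarrow2$. The implications $2\Rightarrow3\Rightarrow4\Rightarrow5$ and $2\Rightarrow6$ are immediate. If 1 fails, then 5 fails by Theorem \ref{th:enlarge}.1. In that case 6 fails too, since by Theorem \ref{th:enlarge}.2 the frames of $\theta_\sigma$ are not closed under ultrapowers.
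\end{proof}

\begin{thm}\label{th:complexity}
Each of the following sets is many-one equivalent to $\mathsf{Val}^2$:
\begin{enumerate}
\item the modally definable first-order sentences;
\item the finitely modally definable first-order sentences;
\item the first-order sentences that reflect ultrafilter extensions;
\item the modal formulas that correspond to a first-order sentence;
\item the corresponding pairs of a first-order sentence and a modal formula.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{prop:reduction} reduces $\mathsf{Val}^2$ to each of these sets. For the converse, by Theorem \ref{th:pi2} it suffices to show that each set is $\Pi_2$.

For a first-order sentence $\chi$, let $\Lambda(\chi)$ be the set of modal formulas valid in all models of $\chi$. By the standard translation and the completeness theorem, $\Lambda(\chi)$ is recursively enumerable, uniformly in $\chi$. The sentence $\chi$ is modally definable iff every frame validating $\Lambda(\chi)$ satisfies $\chi$.

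Hence membership in the sets 1, 3 and 5 has the form $\forall\G\,\Phi$, and membership in the sets 2 and 4 has the form $\exists k\in\omega\,\forall\G\,\Phi$, where $k$ codes a formula or a sentence. In each case $\Phi$ is evaluated correctly in every $V_\lambda$ that contains $\G$, for $\lambda>\omega$ a limit ordinal. So $\Phi$ is $\Delta_2$. Since $\Pi_2$ is closed under universal quantification and, in ZFC, under bounded quantification, all five sets are $\Pi_2$.
\end{proof}

Negating sentences turns item 3 into the statement that preservation under ultrafilter extensions is many-one equivalent to $\mathsf{Val}^2$, which sharpens \cite{tC}. Items 4 and 5 are close in spirit to Thomason's theorem, because their input includes a modal formula. The main content is in items 1 and 2, whose input is only a first-order sentence.

\section{Applications}\label{sec:app}
We first return to the problem of a syntactic description.

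\begin{cor}\label{cor:syntax}
There is no recursively enumerable set $\Delta$ of first-order sentences such that a sentence is modally definable iff it is logically equivalent to a member of $\Delta$. The same holds for sets $\Delta$ definable in $n$-th order arithmetic, for any $n$, and for finite modal definability.
\end{cor}
\begin{proof}
Logical equivalence of first-order sentences is recursively enumerable. So such a $\Delta$ would make the set in item 1 or 2 of Theorem \ref{th:complexity} definable in $n$-th order arithmetic for some $n$, and hence also $\mathsf{Val}^2$. But the standard model of $n$-th order arithmetic is characterized up to isomorphism by a second-order sentence, so its theory is many-one reducible to $\mathsf{Val}^2$. This contradicts Tarski's theorem on the undefinability of truth.
\end{proof}

The Sahlqvist theorem has been extended by algorithms such as SQEMA \cite{CGV} and ALBA \cite{CP}. One might hope that some algorithm of this kind, while failing on some formulas, succeeds on at least one axiom for each class that is both first-order and modally definable. The next example rules this out.

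\begin{example}
Let $\mathcal C$ be any recursively enumerable set of corresponding pairs, such as the set of pairs produced by a sound correspondence algorithm. Then some class of frames is defined both by a first-order sentence and by a modal formula, but by no pair in $\mathcal C$. Otherwise the sentences occurring in $\mathcal C$ would form a set $\Delta$ contradicting Corollary \ref{cor:syntax}.
\end{example}

Proposition \ref{prop:reduction} is a theorem of ZFC, so it also transfers independence results.

\begin{example}
There is a second-order sentence $\sigma$ which, provably in ZFC, is valid iff the continuum hypothesis holds. Then $\alpha_\sigma$ is a first-order sentence about one binary relation that is modally definable iff the continuum hypothesis holds. It satisfies the three closure conditions of the Goldblatt-Thomason theorem outright, so only the fourth condition depends on the set-theoretic universe. In the same way one obtains a first-order sentence that is modally definable iff there is no inaccessible cardinal.
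\end{example}

\section{Conclusions}\label{sec:concl}
\paragraph{Contributions.} We have shown that recognizing the modally definable first-order sentences is exactly as hard as recognizing the valid second-order sentences. The reduction uses only sentences that satisfy the three closure conditions, so the reflection of ultrafilter extensions accounts for all of this complexity. That condition therefore cannot be replaced by an effective syntactic one.

\paragraph{Restricted classes of frames.} The simulation of Subsection \ref{ssec:sim} produces frames that are not transitive. Our proof does not determine the complexity of definability over transitive frames, or of definability by intuitionistic formulas over posets.

\paragraph{Polarity-based semantics.} The enlargement property holds for the frames of \cite{CPT} in every signature. Our colourings, however, use arbitrary sets of points, whereas valuations on polarities range over stable sets. It would be interesting to know for which signatures Theorem \ref{th:complexity} holds in that setting.

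\end{document}
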